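\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Id}{{\rm Id}}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large{\textbf{Weak Solutions below the Critical Exponent for a non-Newtonian Stokes-Transport System}}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Stokes-Transport system for a power-law fluid whose viscosity depends on the density. The known constructions of distributional solutions need an initial density in a Lebesgue space of at least critical exponent. We show that this threshold disappears when the fluid is held by walls: in any dimension, for any power $p>1$ and any viscosity multiplier lying between two positive constants, every nonnegative $L^1$ density generates a global weak solution. The proof combines the decay of the potential energy with a bound of the mass flux by the viscous dissipation. We also obtain existence results, on the torus as well as in domains, for multipliers which are only Borel functions and may vanish or be unbounded.
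\end{abstract}

\section{Introduction}

This article deals with the Cauchy problem for the system
\begin{equation}\label{eq:ST}
\begin{cases}
\partial_t \rho + u \cdot \nabla \rho = 0 \\
- \D \big( \nu(\rho) |Du|^{p-2} Du \big) + \nabla \pi = \rho g\\
\D(u) = 0
\end{cases}
\end{equation}
in dimension $d \geq 2$. The unknowns are the density $\rho$, the velocity $u$ and the pressure $\pi$, and $Du$ is the symmetric part of $\nabla u$. The power $1<p<+\infty$, the gravity $g \in \R^d\setminus\{0\}$ and the viscosity multiplier $\nu \geq 0$ are given.

The fluid fills a subset $\Omega$ of a rectangular torus $\T^d$ with arbitrary periods. Either $\Omega = \T^d$ and $u$ has zero average, or $\Omega$ is a container and $u=0$ on $\partial\Omega$. By a \textsl{container} we mean a connected open set with nonempty Lipschitz boundary on which gravity has a bounded potential:
\[
g = - \nabla \Phi \quad \text{in } \Omega, \qquad \Phi \in L^\infty(\Omega).
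\]
Every bounded Lipschitz domain of $\R^d$ is a container once it is placed in a large torus. So is the channel $\T^{d-1} \times ]0,1[$ when $g$ is vertical.

Cobb and Lacour \cite{CL} introduced \eqref{eq:ST} on the torus. They consider a bounded H\"older multiplier such that\footnote{The lower bound is written in \cite{CL} for $|r| \leq 1$. A lower bound for $|r|>1$ is implicit in the estimates.} $\nu(r) \geq \nu_* \min(1,|r|^\gamma)$. Their Theorem 2 asserts that a global weak solution exists if $\rho_0 \in L^q$ and $1/\rho_0 \in L^\sigma$, where $1<q<2$ and, with $s = \sigma/\gamma$,
\begin{equation}\label{eq:Critical}
\frac1p \Big( 1 + \frac1s \Big) + \frac1q - \frac1d \leq 1 .
\end{equation}
In case of equality they also ask that $q \geq \frac{2d}{d+2}$. They expect their result to carry over to bounded domains. Our main purpose is to show that much more is true there, since one can go down to $q=1$ whatever the values of $p$ and $d$.

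\subsection{Physics of the Problem}

System \eqref{eq:ST} models particles without inertia which settle in a shear-thinning ($p<2$) or shear-thickening ($p>2$) fluid. Condition \eqref{eq:Critical} has a simple heuristic meaning. When it fails, a small dense cloud of unit $L^q$ norm can fall so fast that it dissipates an arbitrarily large power. On the torus nothing stops this fall. In a container the cloud soon reaches the bottom, and the energy it can dissipate over all times is at most its weight times the height of the vessel. This bound involves only the $L^1$ norm of the density.

\subsection{Overview of Previous Results}

\subsubsection{Stokes-Transport Equations}

The Newtonian system ($p=2$, $\nu \equiv 1$) was obtained as a mean field limit by H\"ofer \cite{Hofer} and Mecherbet \cite{Mecherbet}. Einstein's correction, for which $\nu$ is affine, was justified by H\"ofer and Schubert \cite{HS}. Leblond \cite{Leblond} proved well-posedness of the Newtonian system for bounded densities in bounded domains, and Mecherbet and Sueur \cite{MS} did so in $L^1 \cap L^3(\R^3)$. For rougher data, Cobb \cite{Cobb} constructed weak solutions when $q > \frac{2d}{d+2}$. Inversi \cite{Inversi} constructed Lagrangian and renormalized solutions for $\rho_0 \in L^1(\R^3)$, and showed that they are distributional if $\rho_0$ also lies in $L^{6/5}$, which is the threshold \eqref{eq:Critical}. His argument uses the Oseen kernel, which has no counterpart for \eqref{eq:ST}.

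The decay of the potential energy is a classical fact. It is used to study long time behavior in \cite{DGL,GGHSY}, and by Kiselev and Yao \cite{KY} for the porous media equation, where an odd symmetry makes it available on the torus.

\subsubsection{Degenerate Weights}

Zhikov \cite{Zhikov98} showed that smooth functions need not be dense in a weighted Sobolev space, so that a degenerate elliptic equation may have several solutions of finite energy (see also \cite{BaDS}). Exponential integrability conditions on the weight restore density \cite{Zhikov13,Surnachev}. For monotone systems, nonlinear limits outside the usual duality have been identified by means of a div-curl lemma with a Muckenhoupt weight \cite{BDS,BBS}, which is related to the lemma of Conti, Dolzmann and M\"uller \cite{CDM}.

\subsection{Main Results}

\subsubsection{Principal Difficulties in the Problem}

Suppose that $\rho$ is only integrable and that $p \leq d$. First, the force $\rho g$ is not controlled in the dual of the energy space, so the term $\int \rho g \cdot u$ in Minty's method cannot be passed to the limit. Second, the bounds $\rho \in L^1$ and $u \in W^{1,p}$ give no meaning to the flux $\rho u$. Third, when $\nu$ degenerates, the weight $\nu(\rho)$ is rearranged by a rough flow, and no Muckenhoupt condition is available.

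\subsubsection{Statement of the Main Results}

We use three notions of solution, given in Definition \ref{d:Solutions}. A \textsl{renormalized} solution satisfies the Stokes equation in the sense of distributions and the transport equation in the sense of DiPerna and Lions. A \textsl{weak} solution is a renormalized solution which also satisfies the transport equation in the sense of distributions. In a \textsl{relaxed} solution, the velocity is only required to lie in the closed convex hull of the solutions of the Stokes equation.

\begin{thm}\label{t:Main}
Let $d \geq 2$, $1<p<+\infty$, let $\Omega$ be a container and let $\nu$ be a Borel function with $0 < \inf \nu \leq \sup \nu < + \infty$. For every $\rho_0 \in L^1(\Omega)$, system \eqref{eq:ST} has a global renormalized solution
\[
\rho \in C\big(\R_+ ; L^1(\Omega)\big), \qquad u \in L^p\big(\R_+ ; W^{1,p}_0(\Omega)\big),
\]
such that, for all $0 \leq t_1 < t_2$,
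\begin{equation}\label{eq:Energy}
\int \rho(t_2) \Phi + \int_{t_1}^{t_2}\!\! \int \nu(\rho) |Du|^p \leq \int \rho(t_1) \Phi .
\end{equation}
If $\rho_0 \geq 0$, then $\rho u$ is locally integrable in $[0,+\infty[ \times \Omega$ and $(\rho,u)$ is a weak solution. The same holds if the positive or the negative part of $\rho_0$ lies in $L^q$ for some $q>1$ with $\frac1p + \frac1q - \frac1d \leq 1$.
\end{thm}

To our knowledge, distributional solutions for arbitrary nonnegative $L^1$ data are new even for the Newtonian system. The next theorem covers the torus and very general multipliers. We write $x^* = (x_1, \dots, x_{d-1}, -x_d)$.

\begin{thm}\label{t:General}
Let $d \geq 2$, $1<p<+\infty$ and let $\nu : \R \to [0,+\infty]$ be a Borel function. Let $\rho_0 \in L^1(\Omega)$ be such that $\nu(\rho_0) \in L^1(\Omega)$ and $1/\nu(\rho_0) \in L^s(\Omega)$ for some $s \in [\frac{1}{p-1}, +\infty]$. Assume one of the following:
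\begin{itemize}
\item[(A)] $\Omega$ is a container;
\item[(B)] $\Omega = \T^d$, $g$ is parallel to $e_d$, $\nu$ is even and $\rho_0(x^*) = -\rho_0(x)$;
\item[(C)] $\Omega$ is the torus or a container, and $\rho_0 \in L^q$ for some $q \in ]1,+\infty]$ satisfying \eqref{eq:Critical}.
\end{itemize}
Then there is a global relaxed solution with the following properties.
\begin{itemize}
\item[(i)] At every time, $\rho(t)$ has the same distribution function as $\rho_0$.
\item[(ii)] In cases (A) and (B), inequality \eqref{eq:Energy} holds, where in case (B) $\Phi$ is a potential on $\T^d \setminus \{x_d = 0\}$. In case (C), we have $\nu(\rho)|Du|^p \in L^\infty(\R_+;L^1)$ and $u \in L^\infty(\R_+;L^{q'})$.
\item[(iii)] The solution is renormalized, and weak in case (C), if $p=2$ or if
\begin{equation}\label{eq:Zhikov}
\nu(\rho_0) \in L^\infty \qquad \text{and} \qquad \exp\big( \kappa\, \nu(\rho_0)^{-1/p} \big) \in L^1 \quad \text{for some } \kappa>0 .
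\end{equation}
\end{itemize}
\end{thm}

For the multipliers of \cite{CL}, condition \eqref{eq:Zhikov} is unnecessary for generic data.

\begin{thm}\label{t:Generic}
Let $\nu$ be bounded, continuous on $\R \setminus\{0\}$, and such that $\nu(r) \geq \nu_* \min(1,|r|^\gamma)$ with $\nu_*,\gamma>0$. Let $1 \leq q,\sigma < +\infty$ with $s = \sigma/\gamma \geq \frac1{p-1}$. Assume that $\Omega$ is a container, or that $q>1$ and \eqref{eq:Critical} holds. Equip
\[
\mc X = \{ \rho_0 \in L^q(\Omega) : 1/\rho_0 \in L^\sigma(\Omega) \}
\]
with the complete metric $\|\rho_0 - \tilde\rho_0\|_{L^q} + \|1/\rho_0 - 1/\tilde\rho_0\|_{L^\sigma}$. Then, for all $\rho_0$ in a dense $G_\delta$ subset of $\mc X$, the solution of Theorem \ref{t:General} is renormalized, and weak in case (C).
\end{thm}

Let us compare these statements with \cite{CL}. Cases (A) and (B) dispense with \eqref{eq:Critical} altogether. Case (C) removes the restrictions $q<2$ and $q \geq \frac{2d}{d+2}$, and reaches the endpoint $s = \frac1{p-1}$, where $Du$ is merely integrable. In Theorem \ref{t:General} the multiplier need not be continuous, and for $p=2$ we get exact solutions with multipliers that are both unbounded and degenerate.

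There is one situation in which we prove less than \cite{CL} states. If $p \neq 2$ and \eqref{eq:Zhikov} fails, then in the class of data of \cite{CL} we obtain relaxed solutions for all data, but weak solutions only for generic data. The proof in \cite{CL} rests on the continuity of the inverse Stokes map (Proposition 8 there), and Proposition \ref{p:Counter} below shows that this continuity can fail in that situation. We do not know whether weak solutions then exist for every datum. No result of \cite{CL} is used in this article.

\subsubsection{Overview of the Proof}

As in \cite{CL}, we regularize the velocity and get strong convergence of the densities from DiPerna-Lions theory. Our regularization keeps the balance of potential energy exact, which bounds the dissipation in $L^1$ with respect to time. Two further ingredients are needed.

The first one is the flux estimate of Proposition \ref{p:Flux}. We show that any scalar function $\psi$ is dominated, up to a lower order term, by the component along $g$ of a divergence-free field of comparable $W^{1,p}$ norm. If $\rho \geq 0$, testing the Stokes equation with this field bounds $\int \rho |\psi|$ by the viscous stress. In this way $\int \rho|u|$ is locally controlled by the \emph{first} power of the dissipation, which is exactly what can be integrated in time.

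The second one is Proposition \ref{p:Compactness}, which replaces Minty's method. It gives strong compactness of the strain rates for $L^1$ forces and for varying weights subject only to integrability conditions.

\subsection*{Notation}

Space integrals are taken over $\Omega$ unless another set is indicated, and functions on $\Omega$ are extended by zero to $\T^d$. We write $|E|$ for the measure of $E$, $r'$ for the conjugate exponent of $r$, $\rho^\pm = \max(\pm\rho,0)$ and $A(\xi) = |\xi|^{p-2}\xi$. We fix a smooth radial mollifier $\eta \geq 0$ supported in the unit ball, set $\eta_\epsilon = \epsilon^{-d}\eta(\cdot/\epsilon)$, and let $J_n$ be the convolution with $\eta_{1/n}$. The classical tools we need are labeled (T1) to (T8) and stated in the Appendix.

\section{Definition of Weak Solutions}

Let $\mc V$ be the space of smooth divergence-free fields which have compact support in $\Omega$ (for a container) or zero average (for the torus). Let $\mc B$ be the space of divergence-free $v \in L^1(\T^d)$ with $Dv \in L^1(\T^d)$ which vanish outside $\Omega$ (for a container) or have zero average (for the torus). It is normed by $\|Dv\|_{L^1}$, see (T2).

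A \textsl{weight} is a function $a \geq 0$ such that $a$ and $a^{-1/(p-1)}$ belong to $L^1(\Omega)$. We set
\[
\|v\|_a^p = \int a |Dv|^p, \qquad W_a = \{ v \in \mc B : \|v\|_a < +\infty \}.
\]
If $\rho \in L^1$ and $\nu(\rho)$ is a weight, $\mc S(\rho)$ denotes the set of all $v \in W_{\nu(\rho)}$ such that
\begin{equation}\label{eq:Stokes}
\int \nu(\rho) A(Dv) : D\phi = \int \rho g \cdot \phi \qquad \text{for all } \phi \in \mc V .
\end{equation}
On the torus, the use of test fields of zero average amounts to subtracting the average of $\rho g$, without which the periodic problem has no solution.

\begin{defi}\label{d:Solutions}
Let $\rho \in C(\R_+;L^1)$ and $u \in L^1_{\rm loc}(\R_+;\mc B)$ be such that $\rho(0) = \rho_0$, $\nu(\rho(t))$ is a weight for all $t$, and $\nu(\rho)(1+|Du|^p) \in L^1_{\rm loc}(\R_+;L^1)$.
\begin{itemize}
\item[(i)] The pair $(\rho,u)$ is a \textsl{relaxed solution} if $u(t)$ lies in the closed convex hull of $\mc S(\rho(t))$ in $\mc B$ for a.e.\ $t$, and if
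\begin{equation}\label{eq:Transport}
\iint b(\rho) \big( \partial_t \varphi + u \cdot \nabla \varphi \big) \dd x \dd t + \int b(\rho_0) \varphi(0) \dd x = 0
\end{equation}
for all bounded Borel functions $b$ and all $\varphi \in C^\infty_c([0,+\infty[ \times \T^d)$.
\item[(ii)] A relaxed solution is a \textsl{renormalized solution} if $u(t) \in \mc S(\rho(t))$ for a.e.\ $t$.
\item[(iii)] A renormalized solution is a \textsl{weak solution} if $\rho u \in L^1_{\rm loc}([0,+\infty[ \times \Omega)$ and \eqref{eq:Transport} holds with $b(r)=r$ for all $\varphi \in C^\infty_c([0,+\infty[ \times \Omega)$.
\end{itemize}
\end{defi}

\begin{rmk}\label{r:Weak}
A renormalized solution is weak as soon as $\rho u \in L^1_{\rm loc}([0,+\infty[ \times \Omega)$. Indeed, take $b(r) = \max(-k,\min(r,k))$ and let $k \to +\infty$ by dominated convergence.
\end{rmk}

\section{\textsl{A Priori} Estimates}

\subsection{The Dissipation}

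Let $a$ be a weight and $v \in W_a$. For any measurable $E \subset \Omega$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\int_E |Dv| \leq \|v\|_a \Big( \int_E a^{-\frac1{p-1}} \Big)^{1/p'}, \qquad \int_E a|Dv|^{p-1} \leq \|v\|_a^{p-1} \Big( \int_E a \Big)^{1/p}.
\end{equation}
If $s \geq \frac1{p-1}$, the exponent defined by $\frac1\beta = \frac1p(1+\frac1s)$ satisfies $\beta \geq 1$. If moreover $q>1$ and \eqref{eq:Critical} holds, then (T2) and H\"older's inequality give, as in \cite{CL},
\begin{equation}\label{eq:Sobolev}
\|v\|_{L^{q'}} \lesssim \|Dv\|_{L^\beta} \leq \|1/a\|_{L^s}^{1/p} \|v\|_a .
\end{equation}
In cases (A) and (B), we replace \eqref{eq:Sobolev} by the following bound on the work of gravity.

\begin{prop}\label{p:Work}
Let $u \in C(\R_+;C^1(\T^d))$ take its values in $\mc V$, let $X$ be its flow, and let $\rho(t) = \rho_0 \circ X(t)^{-1}$ with $\rho_0 \in L^1$. Assume (A), or assume (B) and $u_d = 0$ on $\{x_d=0\}$. Then
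\[
\int_{t_1}^{t_2}\!\!\int \rho g \cdot u = \int \rho(t_1)\Phi - \int \rho(t_2)\Phi \leq (\sup \Phi - \inf \Phi) \|\rho_0\|_{L^1}.
\]
\end{prop}

\begin{proof}
The open set on which $\Phi$ is defined is invariant under the flow. Hence $\frac{\rm d}{{\rm d}t}\Phi(X(t,x)) = - g \cdot u(t,X(t,x))$ for every $x$ in that set. Multiply by $\rho_0(x)$, integrate, and use that $X(t)$ preserves the measure.
\end{proof}

\begin{rmk}
There is no such bound on the torus for general data. Take $\nu \equiv 1$, $g = e_d$ and $p<d-1$. A smooth density independent of $x_d$ is a steady solution, with a vertical velocity. If it is nonnegative, has unit mass and is supported in a column of radius $\epsilon$, testing \eqref{eq:Stokes} with a vertical field built on a cut-off of the column shows that $\int |Du|^p \gtrsim \epsilon^{-(d-1-p)/(p-1)}$.
\end{rmk}

\subsection{The Mass Flux}

We now construct divergence-free majorants. Set $\hat g = g/|g|$ and let $B_r \subset \R^d$ be the open ball of center $0$ and radius $r$.

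\begin{lemma}\label{l:Majorant}
For every $\psi \in C^\infty_c(B_r)$ there is a divergence-free Lipschitz field $\phi$, with compact support in $B_{4r}$, such that
\[
\hat g \cdot \phi \geq |\psi| - C \|\nabla \psi\|_{L^p} \quad \text{on } \R^d, \qquad \|\nabla\phi\|_{L^p} \leq C\|\nabla\psi\|_{L^p},
\]
where $C$ depends only on $d$, $p$ and $r$.
\end{lemma}

\begin{proof}
Let $N(z) = z|z|^{1-d}$, which belongs to $W^{1,1}_{\rm loc}(\R^d)$. Since $\D N = |z|^{1-d}$, we have
\[
\hat g \D N - (\hat g \cdot \nabla) N = (d-1) \frac{(\hat g \cdot z)\, z}{|z|^{d+1}} .
\]
Choose $\chi \in C^\infty_c(B_{3r})$ with $\chi \geq 0$ and $\chi = 1$ on $B_{2r}$, and define
\[
\Gamma = \hat g \D (\chi N) - (\hat g \cdot \nabla)(\chi N) \in L^1(\R^d).
\]
Both terms have divergence $(\hat g \cdot \nabla)\D(\chi N)$, so $\D \Gamma = 0$ in $\mc D'(\R^d)$. Moreover
\[
\hat g \cdot \Gamma = (d-1)\chi k + R, \qquad k(z) = \frac{(\hat g \cdot z)^2}{|z|^{d+1}} \geq 0,
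\]
where $R$ is bounded.

For every unit vector $\omega$ we have $|\psi(x)| \leq \int_0^\infty |\nabla\psi(x - t\omega)| \dd t$. As in Sobolev's representation formula, we average in $\omega$, here against $(\hat g\cdot\omega)^2$. This gives $c_d|\psi| \leq k * |\nabla\psi|$ with $c_d>0$. On $B_r$, the function $k * |\nabla \psi|$ equals $(\chi k) * |\nabla\psi|$, and outside $B_r$ we have $\psi = 0$. Therefore $c_d |\psi| \leq (\chi k)*|\nabla\psi|$ everywhere. Set
\[
\phi = \frac{1}{(d-1)c_d}\, \Gamma * |\nabla\psi| .
\]
This field is Lipschitz, divergence-free and compactly supported in $B_{4r}$. The first inequality follows from $\|R * |\nabla\psi|\|_{L^\infty} \lesssim \|\nabla\psi\|_{L^p}$.

Finally, $\Gamma$ has compact support, is smooth away from the origin, and is homogeneous of degree $1-d$ near it. Each derivative $\partial_j\Gamma$ is thus the sum of a multiple of the Dirac mass and of a Calder\'on-Zygmund kernel. Convolution with it is bounded on $L^p$ \cite[Chapter II]{Stein}, which is the second inequality.
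\end{proof}

\begin{prop}\label{p:Flux}
Let $\Omega$ and $\nu$ be as in Theorem \ref{t:Main}, and let $q>1$ satisfy $\frac1p+\frac1q-\frac1d \leq 1$. For every compact $K \subset \Omega$ there is a constant $C_K$ such that, for all $\rho \in L^1$ and $v \in \mc S(\rho)$,
\[
\int_K |\rho||v| \leq C_K \Big( \|Dv\|_{L^p}^{p-1} + \|\rho\|_{L^1} + \min_\pm \|\rho^\pm\|_{L^q} \Big) \|Dv\|_{L^p}.
\]
\end{prop}

\begin{proof}
Consider a ball whose concentric ball of four times the radius is embedded in $\Omega$. Let $\psi$ be a test function in the small ball and let $\phi$ be given by Lemma \ref{l:Majorant}. By mollification, \eqref{eq:Stokes} holds for this $\phi$. Since $\rho^\pm \geq 0$ and $\rho^\pm = \pm\rho + \rho^\mp$, we get
\begin{align*}
|g| \int \rho^\pm |\psi| &\leq \int \rho^\pm g \cdot \phi + C \|\rho\|_{L^1}\|\nabla\psi\|_{L^p} \\
&= \pm\int \nu(\rho) A(Dv) : D\phi + \int \rho^\mp g\cdot\phi + C\|\rho\|_{L^1}\|\nabla\psi\|_{L^p}.
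\end{align*}
By Sobolev's inequality, the $L^{q'}$ norms of $\phi$ and $\psi$ are at most $C\|\nabla\psi\|_{L^p}$. Adding $|g|\int\rho^\mp|\psi|$ to both sides, we obtain
\begin{equation}\label{eq:Trace}
\int |\rho||\psi| \lesssim \Big( \|Dv\|_{L^p}^{p-1} + \|\rho\|_{L^1} + \|\rho^\mp\|_{L^q} \Big) \|\nabla\psi\|_{L^p}.
\end{equation}
By density and Fatou's lemma, this holds for every $\psi \in W^{1,p}$ with compact support in the small ball. Cover $K$ by finitely many such balls and take $\psi = \theta v_i$, where $\theta$ runs over a subordinate partition of unity. We conclude with the bound $\|v\|_{W^{1,p}} \lesssim \|Dv\|_{L^p}$ of (T2).
\end{proof}

\begin{rmk}
Inequality \eqref{eq:Trace} expresses a regularizing effect. The weak solutions of Theorem \ref{t:Main} satisfy $\rho(t) \in W^{-1,p'}_{\rm loc}(\Omega)$ for a.e.\ $t>0$, even if $\rho_0$ is not in that space.
\end{rmk}

\section{Uniqueness for the Stokes System}

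The condition in the next proposition is of the type introduced by Zhikov \cite{Zhikov13} for scalar problems (see also \cite{Surnachev}). We check that it remains sufficient in the presence of a symmetric gradient and a pressure.

\begin{prop}\label{p:Uniqueness}
Let $\rho \in L^1$. If $a = \nu(\rho)$ is bounded and $\exp(\kappa a^{-1/p}) \in L^1$ for some $\kappa>0$, then $\mc S(\rho)$ has at most one element.
\end{prop}

\begin{proof}
Let $v_1,v_2 \in \mc S(\rho)$. Set $w = v_1 - v_2$ and $\Sigma = aA(Dv_1) - aA(Dv_2)$, so that $\Sigma : Dw \geq 0$. As $a$ is bounded, $\Sigma \in L^{p'}$. By (T3) there is $\pi \in L^{p'}$ such that $\D(\Sigma - \pi\Id) = 0$ in $\Omega$.

We first estimate the maximal function $m$ of $|\nabla w|$. At each point, either $|Dw| \leq \exp(\frac\kappa p a^{-1/p})$, or $a^{-1/p} \leq \frac p\kappa \log|Dw|$. Hence
\[
\frac{|Dw|}{\log(2+|Dw|)} \lesssim \exp\Big(\frac\kappa p a^{-1/p}\Big) + a^{1/p}|Dw| \in L^p .
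\]
In particular $w \in W^{1,r}$ for all $r<p$. By (T1), (T2) and the maximal theorem, $m$ is the image of $Dw$ under a sublinear operator which is bounded on $L^r$ for all $1<r<+\infty$. Fix $1<r_0<p<r_1$. Splitting $Dw$ at height $\lambda$, we find
\[
|\{m>\lambda\}| \lesssim \int \min\Big\{ \Big(\frac{|Dw|}{\lambda}\Big)^{r_0}, \Big(\frac{|Dw|}{\lambda}\Big)^{r_1} \Big\}.
\]
Integrating against $\lambda^{p-1}(\log\lambda)^{-p}\dd\lambda$ on $]2,+\infty[$ yields
\begin{equation}\label{eq:Zygmund}
\int \frac{m^p}{\log^p(2+m)} \lesssim 1 + \int \frac{|Dw|^p}{\log^p(2+|Dw|)} < +\infty .
\end{equation}

Now test the equation $\D(\Sigma - \pi\Id) = 0$ with the Lipschitz truncation $w_\lambda$ of (T4). Almost everywhere on $\{m \leq \lambda\}$ we have $\nabla w_\lambda = \nabla w$, and thus $\D w_\lambda = 0$. Therefore
\[
I(\lambda) := \int_{\{m\leq\lambda\}} \Sigma : Dw \lesssim \lambda \int_{\{m>\lambda\}} |\Sigma - \pi\Id| .
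\]
By Fubini's theorem and \eqref{eq:Zygmund},
\[
\int_2^{+\infty} \frac{I(\lambda)}{\lambda\log\lambda}\dd\lambda \lesssim \int |\Sigma - \pi\Id| \frac{m}{\log(2+m)} < +\infty .
\]
Since $I$ is nonnegative and nondecreasing, it must vanish identically. Strict monotonicity of $A$ gives $Dw = 0$, so $w=0$.
\end{proof}

\section{Compactness and Discontinuity of the Inverse Stokes Map}

\subsection{Strong Compactness of the Strain Rates}

The following result belongs to the family of biting div-curl lemmas \cite{CDM,BDS,BBS}. We avoid weighted estimates for singular integrals by localizing on a measurable set where the weights are bounded above and below.

\begin{prop}\label{p:Compactness}
Let $a_n$ and $a$ be weights such that $a_n \to a$ in $L^1$ and $(a_n^{-1/(p-1)})$ is equi-integrable. Let $f_n \to f$ in $L^1$, and let $v_n \in W_{a_n}$ satisfy $\sup_n \|v_n\|_{a_n} < +\infty$. Set $S_n = a_nA(Dv_n)$. Assume that, for each compact $K \subset \Omega$ and all $n \geq n(K)$,
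\[
\int S_n : D\phi = \int f_n\cdot\phi \qquad \text{for all } \phi\in\mc V \text{ supported in } K .
\]
Then there is $v \in W_a$ such that, along a subsequence, $Dv_n \to Dv$ and $S_n \to aA(Dv)$ strongly in $L^1$. In particular $\int aA(Dv):D\phi = \int f\cdot\phi$ for all $\phi\in\mc V$.
\end{prop}

\begin{proof}
By \eqref{eq:Holder}, the sequences $(Dv_n)$ and $(S_n)$ are equi-integrable. By (T2) and (T5) we may assume that $a_n \to a$ a.e.\ and that, for some $v \in \mc B$ and $S \in L^1$,
\[
F_n := D(v_n - v) \rightharpoonup 0, \qquad G_n := S_n - S \rightharpoonup 0 \qquad \text{in } L^1 .
\]
Note that $\int S : D\phi = \int f\cdot\phi$ for all $\phi\in\mc V$.

\medskip
\textbf{STEP 1: good sets.} By Egorov's theorem there are sets $E \subset \Omega$, with $|\Omega\setminus E|$ as small as we wish, on which $a_n \to a$ uniformly and $a$, $1/a$, $Dv$ and $S$ are bounded. Fix one of them. For large $n$, the functions $\one_E|Dv_n|^p$ are bounded in $L^1$. After an extraction, (T6) gives sets $E_n \subset E$ with $|E\setminus E_n| \to 0$ such that $(\one_{E_n}|Dv_n|^p)$ is equi-integrable. Set
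\[
\tilde F_n = \one_{E_n}F_n, \qquad \tilde G_n = \one_{E_n}G_n .
\]
Then $(|\tilde F_n|^p)$ and $(|\tilde G_n|^{p'})$ are equi-integrable.

\medskip
\textbf{STEP 2: a projection.} For a frequency $k \neq 0$, let $P(k)$ be the orthogonal projection of the symmetric matrices onto $\{k\otimes c + c\otimes k : c\cdot k = 0\}$. Explicitly,
\[
|k|^4P(k)\Sigma = k\otimes c + c\otimes k, \qquad c = |k|^2\Sigma k - (k\cdot\Sigma k)k .
\]
Set $P(0)=0$ and let $P$ be the corresponding self-adjoint Fourier multiplier on $\T^d$. The formula shows that $\Delta^2P$ is a differential operator of order four, namely
\[
\Delta^2P\Sigma = D(\Lambda\Sigma), \qquad \Lambda\Sigma := 2\big(\Delta\D\Sigma - \nabla\D\D\Sigma\big).
\]
If $\Sigma$ is a symmetric test field in $\Omega$, then $\Lambda\Sigma\in\mc V$. Using it as a test function, we get
\begin{equation}\label{eq:Constraints}
\Delta^2PG_n = \Lambda^*(f_n - f)
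\end{equation}
near any given compact subset of $\Omega$, for large $n$. Also, $(\Id - P)F_n = 0$ on $\T^d$ because $v_n - v$ is divergence-free.

\medskip
\textbf{STEP 3: localization.} Let $(T,H_n)$ stand for $(\Id - P,F_n)$ or for $(P,G_n)$. We claim that $T(\one_{E_n}H_n) \to 0$ in measure.

Let $\chi\in C^\infty_c(\Omega)$ with $0\leq\chi\leq1$. The commutator of $\Delta^2T$ with $\chi$ is a differential operator of order three with smooth coefficients, and so is $\chi\Lambda^*$. By Step 2 we can therefore write, for large $n$,
\[
\Delta^2T(\chi H_n) = \sum_{|\alpha|\leq3}\partial^\alpha R_{\alpha,n}, \qquad R_{\alpha,n}\rightharpoonup0 \text{ in } L^1(\T^d).
\]
The operators $\Delta^{-2}\partial^\alpha$ are compact on $L^1$ by (T1), and the average of $T(\chi H_n)$ tends to zero. Hence $T(\chi H_n)\to0$ strongly in $L^1$.

The distribution $T((\one_{E_n}-\chi)H_n)$ is an integrable function, being the difference of two such functions. The weak type estimate in (T1) and the equi-integrability of $(H_n)$ give, for all $\lambda>0$,
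\[
\limsup_n \big|\{|T(\one_{E_n}H_n)|>\lambda\}\big| \leq \frac C\lambda \sup_n \|(\one_E - \chi)H_n\|_{L^1}.
\]
By equi-integrability again, the right-hand side is as small as we wish when $\chi$ is close to $\one_E$ in $L^1$. This proves the claim.

\medskip
\textbf{STEP 4: monotonicity.} Since $P$ is self-adjoint,
\[
\int \tilde F_n : \tilde G_n = \int_{\T^d} (\Id-P)\tilde F_n : \tilde G_n + \int_{\T^d} \tilde F_n : P\tilde G_n .
\]
In the first integral on the right, $(\Id-P)\tilde F_n$ is bounded in $L^p$ and tends to zero in measure, while $(|\tilde G_n|^{p'})$ is equi-integrable. This integral thus tends to zero. So does the second one, with the roles of $p$ and $p'$ exchanged. Next,
\[
\int_{E_n} a_n\big(A(Dv_n)-A(Dv)\big):F_n = \int \tilde F_n:\tilde G_n + \int \one_{E_n}\big(S - a_nA(Dv)\big):F_n ,
\]
and the last integral tends to zero by (T5). The integrand on the left is nonnegative and $a_n$ is bounded below on $E$. By (T7), $Dv_n\to Dv$ in measure on $E$.

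The extraction in Step 1 can be made from any subsequence, and $|\Omega\setminus E|$ is arbitrarily small. Hence $Dv_n\to Dv$ in measure on $\Omega$. Vitali's theorem gives the two strong convergences, and Fatou's lemma gives $v\in W_a$.
\end{proof}

\subsection{A Counterexample to Continuity}

In \cite{CL}, the inverse Stokes map $\Psi$ sends $\rho$ to the minimizer of $\frac1p\|v\|_{\nu(\rho)}^p - \int\rho g\cdot v$ on $W_{\nu(\rho)}$. The next example is modeled on Zhikov's checkerboard \cite{Zhikov98}. It explains the role of relaxed solutions, and is not needed for the proofs of the theorems.

\begin{prop}\label{p:Counter}
Let $d=p=3$, $\Omega = (\R/2\mathbb Z)^3$, $g=e_3$ and $\nu(r) = \min(1,|r|)$. There are bounded densities $\rho_n$ and $\rho$ of zero average, with $\rho_n\to\rho$ uniformly and $|1/\rho_n| \leq |1/\rho|\in L^1$, such that $\Psi(\rho_n)$ does not converge to $\Psi(\rho)$ in $\mc D'$. Moreover $\mc S(\rho)$ has more than one element.
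\end{prop}

These data satisfy the assumptions of \cite{CL} with $\gamma=\sigma=1$ and $q=7/4$.

\begin{proof}
Write $y=(x_1,x_2)\in[-1,1]^2$ and let $Q=\{|x_1|<|x_2|<1/2\}$, a union of two triangles with a common vertex at $0$. For $0<\delta<1/2$, let $a=1$ if $y\in Q$ and $a=\delta|y|^{3/2}$ otherwise. Set $a_n=\max(a,\delta/n)$, $\rho = a\sgn x_2$ and $\rho_n=a_n\sgn x_2$, so that $\nu(\rho)=a$ and $\nu(\rho_n)=a_n$. The constants below do not depend on $\delta$ or $n$.

Let $\zeta\geq0$ be smooth, equal to $1$ on $[0,3/4]$ and supported in $[0,1[$. The field
\[
w = \zeta(|y|)\frac{x_2}{\max(|x_1|,|x_2|)}\,e_3
\]
belongs to $\mc B$. Its gradient is $O(1/|y|)$ and vanishes for $y\in Q$. Hence $\|w\|_a^3\lesssim\delta$, whereas $\int\rho w_3\gtrsim1$. The Euler-Lagrange equation of the minimizer gives $\int\rho w_3\leq\|\Psi(\rho)\|_a^2\|w\|_a$, so
\[
\|\Psi(\rho)\|_a^2\gtrsim\delta^{-1/3}.
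\]

On the other hand, $v_n=\Psi(\rho_n)$ belongs to $W^{1,3}$. The average $\bar v_n(y)$ of its third component with respect to $x_3$ is therefore continuous, in particular at $0$. For $i=1,2$, the derivative $\partial_i\bar v_n$ is twice the average of $(Dv_n)_{i3}$. Morrey's inequality on each triangle gives $\sup_Q|\bar v_n-\bar v_n(0)|\lesssim\|v_n\|_a$. Since $\sgn x_2$ has zero integral on $Q$, and $|\rho_n|\leq2\delta$ outside $Q$, we get from \eqref{eq:Holder} and (T2)
\[
\|v_n\|_{a_n}^3=\int\rho_n g \cdot v_n \lesssim\|v_n\|_a+\delta\|v_n\|_{L^1}\lesssim(1+\delta^{2/3})\|v_n\|_a\lesssim\|v_n\|_{a_n}.
\]
By Proposition \ref{p:Compactness} and Fatou's lemma, a subsequence of $(v_n)$ converges to some $v\in\mc S(\rho)$ with $\|v\|_a\lesssim1$. If $\delta$ is small, then $v\neq\Psi(\rho)$.
\end{proof}

\section{Approximate Solutions}\label{s:Approx}

We now work under the assumptions of Theorem \ref{t:General}. Set
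\[
a_0=\nu(\rho_0),\qquad a_0^n=\min\big(n,\max(a_0,1/n)\big),
\]
so that $a_0^n\to a_0$ in $L^1$, $a_0^n\leq1+a_0$ and $1/a_0^n\leq1+1/a_0$. We transport the viscosity as a separate scalar, which is why $\nu$ need not be continuous.

Let $V_n$ be the closure in $W^{1,p}$ of the fields of $\mc V$ supported at a distance greater than $2/n$ from $\partial\Omega$ (this condition is void on the torus). Note that $J_nV_n\subset\mc V$.

\begin{prop}\label{p:Approx}
For each $n\geq1$ there is $v_n\in C(\R_+;\mc B)$, with values in $V_n$, which has the following property. Let $u_n=J_nv_n$, let $Y_n(t)$ be the inverse of the flow of $u_n$, and set $\rho_n=\rho_0\circ Y_n$ and $a_n=a_0^n\circ Y_n$. Then at all times
\begin{equation}\label{eq:Approx}
\int a_nA(Dv_n):D\phi=\int\rho_ng\cdot J_n\phi\qquad\text{for all }\phi\in V_n .
\end{equation}
In cases (A) and (B), the dissipation $\Theta_n(t)=\|v_n(t)\|_{a_n(t)}^p$ satisfies
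\begin{equation}\label{eq:ApproxEnergy}
\int_{t_1}^{t_2}\Theta_n\dd t=\int\rho_n(t_1)\Phi-\int\rho_n(t_2)\Phi\leq(\sup\Phi-\inf\Phi)\|\rho_0\|_{L^1}.
\end{equation}
In case (C), it satisfies $\Theta_n(t)^{1/p'}\lesssim\|\rho_0\|_{L^q}\|1+1/a_0\|_{L^s}^{1/p}$.
\end{prop}

We call such a field $v_n$ an \textsl{approximate solution of order $n$} with datum $\rho_0$.

\begin{proof}
\textbf{STEP 1: the velocity as a function of the configuration.} Let $\mc G$ be the group of measure preserving homeomorphisms of $\T^d$ which fix every point outside $\Omega$. For $Y\in\mc G$, the functional
\[
v\longmapsto\frac1p\int(a_0^n\circ Y)|Dv|^p-\int(\rho_0\circ Y)\,g\cdot J_nv
\]
is continuous, strictly convex and coercive on $V_n$. Let $v[Y]$ be its minimizer. Testing the Euler-Lagrange equation with $v = v[Y]$ gives $\frac1n\|Dv\|_{L^p}^p\leq|g|\|\rho_0\|_{L^1}\|J_nv\|_{L^\infty}$. Hence $v[Y]$ is bounded in $W^{1,p}$, and $J_nv[Y]$ in every $C^k$, uniformly in $Y$.

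Suppose that $Y^j\to Y$ uniformly, and write $v^j=v[Y^j]$, $v=v[Y]$, $a^j=a_0^n\circ Y^j$ and $a=a_0^n\circ Y$. Subtracting the two equations, we get
\begin{multline*}
\int a^j\big(A(Dv^j)-A(Dv)\big):D(v^j-v)\\
=\int(\rho_0\circ Y^j-\rho_0\circ Y)\,g\cdot J_n(v^j-v)+\int(a-a^j)A(Dv):D(v^j-v).
\end{multline*}
By (T8), $\rho_0\circ Y^j\to\rho_0\circ Y$ in $L^1$ and $(a-a^j)A(Dv)\to0$ in $L^{p'}$. So the right-hand side tends to zero. By (T7), $Dv^j\to Dv$ in measure, hence in $L^1$. Thus $Y\mapsto v[Y]$ is continuous with values in $\mc B$.

\medskip
\textbf{STEP 2: Peano's method.} For $\tau>0$, define $X^\tau(t)\in\mc G$ by $X^\tau(0)=\Id$ and
\[
\partial_tX^\tau=\big(J_nv[X^\tau(j\tau)^{-1}]\big)\circ X^\tau\qquad\text{for }j\tau<t<(j+1)\tau .
\]
The maps $X^\tau$ and their inverses are Lipschitz on $[0,T]\times\T^d$, uniformly in $\tau$. By Ascoli's theorem they converge locally uniformly, along a sequence $\tau\to0$, to maps $X_n(t)$ and $Y_n(t)=X_n(t)^{-1}$ of $\mc G$. Step 1 lets us pass to the limit in the integral form of the differential equation. Hence $X_n$ is the flow of $J_nv_n$, where $v_n(t)=v[Y_n(t)]$, and \eqref{eq:Approx} holds.

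In case (B), if $Y$ commutes with $x\mapsto x^*$, the functional is invariant under $v(x)\mapsto v(x^*)^*$, and so is its unique minimizer. By induction on $j$, every $X^\tau(t)$ commutes with the reflection, and so does $Y_n(t)$. The last component of $u_n$ is then odd in $x_d$, and vanishes on $\{x_d=0\}$.

\medskip
\textbf{STEP 3: bounds.} Taking $\phi=v_n$ in \eqref{eq:Approx} gives $\Theta_n=\int\rho_ng\cdot u_n$. In cases (A) and (B) we apply Proposition \ref{p:Work}. In case (C) we use $\Theta_n\leq|g|\|\rho_0\|_{L^q}\|v_n\|_{L^{q'}}$ and \eqref{eq:Sobolev}.
\end{proof}

In all three cases, $(\Theta_n)$ is bounded in $L^1(0,T)$ for every $T$. As $Y_n(t)$ preserves the measure, $(a_n)$ and $(a_n^{-1/(p-1)})$ are equi-integrable, both at fixed time and on $]0,T[\times\Omega$. By the space-time version of \eqref{eq:Holder}, the sequences $Dv_n$ and $S_n:=a_nA(Dv_n)$ are equi-integrable on $]0,T[\times\Omega$. Also, $(v_n)$ is bounded in $L^p(0,T;\mc B)$. Using (T2) and (T5), we extract a subsequence such that, for all $T$,
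\begin{equation}\label{eq:WeakLimits}
v_n\rightharpoonup u,\qquad Dv_n\rightharpoonup Du,\qquad S_n\rightharpoonup S\qquad\text{in }L^1(]0,T[\times\T^d),
\end{equation}
with $u\in L^p(0,T;\mc B)$. Moving $J_n$ onto the test function and using (T5), we see that $u_n\rightharpoonup u$ and $Du_n\rightharpoonup Du$ in the same sense.

\section{Strong Convergence of the Densities}\label{s:Strong}

We follow the stability argument of DiPerna and Lions \cite{DpL}. The full gradient of $u$ may fail to be integrable, so we use the observation of Capuzzo Dolcetta and Perthame \cite{CDP} that the commutator with a radial mollifier involves only $Du$.

\begin{prop}\label{p:Strong}
After a further extraction, $Y_n(t)$ converges in measure for every $t\geq0$ to a measure preserving map $Y(t)$. The function $\rho=\rho_0\circ Y$ belongs to $C(\R_+;L^1)$ and satisfies \eqref{eq:Transport}. For every $t \geq 0$,
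\[
\rho_n(t)\to\rho(t)\qquad\text{and}\qquad a_n(t)\to\nu(\rho(t))\qquad\text{in }L^1 .
\]
\end{prop}

\begin{proof}
In this proof, space integrals are over $\T^d$. Let $h_0\in C^\infty(\T^d)$ and $h_n=h_0\circ Y_n$. These functions are uniformly bounded and solve $\partial_th_n+\D(h_nu_n)=0$. Since $(u_n)$ is bounded in $L^p(0,T;L^1)$, the maps $t\mapsto\int h_n\varphi$ are equicontinuous for each smooth $\varphi$. After an extraction, $h_n(t)\rightharpoonup h(t)$ weakly-$*$ in $L^\infty$ for every $t$, and $h$ is weakly continuous in time.

Let $\psi$ be a smooth vector field on $[0,T]\times\T^d$. By (T2),
\[
\iint h_nu_n\cdot\psi=\iint\mc K^*(h_n\psi):Du_n+\iint u_n\cdot\Big(\fint h_n\psi\Big).
\]
The adjoint $\mc K^*$ is a convolution with an integrable kernel. So $\mc K^*(h_n\psi)$ and $\fint h_n\psi$ are uniformly bounded and converge pointwise. By (T5) we may pass to the limit, and $\partial_th+\D(hu)=0$.

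The function $h_\epsilon=\eta_\epsilon*h$ solves $\partial_th_\epsilon+u\cdot\nabla h_\epsilon=r_\epsilon$, where
\begin{align*}
r_\epsilon(x)&=\int_{\R^d} h(x-\epsilon z)\frac{u(x)-u(x-\epsilon z)}{\epsilon}\cdot\nabla\eta(z)\dd z\\
&=\int_0^1\!\!\int_{\R^d} h(x-\epsilon z)\,Du(x-\theta\epsilon z):\big(z\otimes\nabla\eta(z)\big)\dd z\dd\theta .
\end{align*}
The second equality holds for smooth $u$ because $z\otimes\nabla\eta(z)$ is symmetric, and extends to our $u$ by mollification. By continuity of translations, $r_\epsilon\to-h\D u=0$ in $L^1(]0,T[\times\T^d)$. Multiplying by $h_\epsilon$, integrating and letting $\epsilon\to0$, we obtain
\[
\|h(t)\|_{L^2}=\|h_0\|_{L^2}=\|h_n(t)\|_{L^2}\qquad\text{for all }t .
\]
Hence $h_n(t)\to h(t)$ strongly in $L^2$ for all $t$, and $h\in C(\R_+;L^2)$.

Apply this to the components of a smooth embedding of $\T^d$ into $\R^{2d}$. We find that $Y_n(t)$ converges in measure to a map $Y(t)$, and that $t\mapsto Y(t)$ is continuous in measure. By (T8), $Y(t)$ preserves the measure and $\one_\Omega\circ Y(t)=\one_\Omega$. The continuity of $\rho$ and the two convergences also follow from (T8), since $\nu(\rho)=a_0\circ Y$ in $\Omega$ and $\|a_n-a_0\circ Y_n\|_{L^1}=\|a_0^n-a_0\|_{L^1}$.

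Finally, let $b$ be a bounded Borel function. Then $b(\rho_0)\circ Y_n$ solves the transport equation with velocity $u_n$, and converges boundedly and in measure to $b(\rho)$. By (T5), this gives \eqref{eq:Transport}.
\end{proof}

\section{End of the Proofs}

\subsection{Proof of Theorem \ref{t:General}}\label{s:End}

Let $(\rho,u)$ be the pair constructed above and $a=\nu(\rho)$. Property (i) holds because $Y(t)$ preserves the measure.

\medskip
\textbf{STEP 1: energy bounds.} For $k\geq1$, let $\xi=\one_{\{|Du|\leq k\}}Du$. By convexity,
\[
a_n|Dv_n|^p\geq\min(a_n,k)\big(|\xi|^p+pA(\xi):(Dv_n-\xi)\big).
\]
We integrate, let $n\to+\infty$ by (T5), and then let $k\to+\infty$. This gives
\[
\int_{t_1}^{t_2}\!\!\int a|Du|^p\leq\liminf_n\int_{t_1}^{t_2}\Theta_n\dd t\qquad\text{for all }t_1<t_2 .
\]
In cases (A) and (B), inequality \eqref{eq:Energy} now follows from \eqref{eq:ApproxEnergy} and Proposition \ref{p:Strong}. In case (C) we get $a|Du|^p\in L^\infty(\R_+;L^1)$, and then $u\in L^\infty(\R_+;L^{q'})$ by \eqref{eq:Sobolev}. This proves (ii).

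\medskip
\textbf{STEP 2: the Stokes equation.} Fix $T>0$ and set $Z_n=(Dv_n,S_n)$ and $Z=(Du,S)$. By \eqref{eq:WeakLimits} and Mazur's lemma, there are finite convex combinations $\bar Z_n=\sum_{k\geq n}\lambda_{n,k}Z_k$ such that $\bar Z_n(t)\to Z(t)$ in $L^1$ for a.e.\ $t<T$. Let $\bar\Theta_n=\sum_{k\geq n}\lambda_{n,k}\Theta_k$. By Fatou's lemma, $\liminf_n\bar\Theta_n(t)<+\infty$ for a.e.\ $t<T$. Fix a time $t$ with these two properties and such that $u(t)\in W_{a(t)}$.

By \eqref{eq:Approx} and Proposition \ref{p:Strong}, Proposition \ref{p:Compactness} applies, with $f_n=J_n(\rho_n(t)g)$, to every subsequence along which $\Theta_n(t)$ is bounded. There is at least one such subsequence, so $\mc S(\rho(t))$ is not empty. Let $\mc C$ be the closed convex hull in $L^1\times L^1$ of
\[
\big\{\big(Dv,a(t)A(Dv)\big):v\in\mc S(\rho(t))\big\},
\]
and let $\delta_k=\dist(Z_k(t),\mc C)$. Proposition \ref{p:Compactness} shows that, for every $M$,
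\begin{equation}\label{eq:Delta}
\delta_k\one_{\{\Theta_k(t)\leq M\}}\longrightarrow0\qquad\text{as }k\to+\infty .
\end{equation}
By \eqref{eq:Holder}, we also have $\delta_k\leq C(t)\big(1+\Theta_k(t)^{1/p}+\Theta_k(t)^{1/p'}\big)$. Given $\epsilon>0$, we can therefore choose $M$ such that $\delta_k\leq\epsilon\Theta_k(t)$ whenever $\Theta_k(t)>M$. The distance to $\mc C$ is a convex function, so
\[
\dist(\bar Z_n(t),\mc C)\leq\sup_{k\geq n}\delta_k\one_{\{\Theta_k(t)\leq M\}}+\epsilon\bar\Theta_n(t).
\]
Taking the lower limit in $n$ and then letting $\epsilon\to0$, we get $Z(t)\in\mc C$. Thus $(\rho,u)$ is a relaxed solution.

\medskip
\textbf{STEP 3: proof of (iii).} If $p=2$, every pair $(\xi,\Sigma)\in\mc C$ satisfies $\Sigma=a(t)\xi$ and $\int\Sigma:D\phi=\int\rho(t)g\cdot\phi$ for $\phi\in\mc V$, because these conditions define a closed convex set. Hence $u(t)\in\mc S(\rho(t))$.

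If \eqref{eq:Zhikov} holds, it also holds for $\rho(t)$ by (i). Proposition \ref{p:Uniqueness} then shows that $\mc S(\rho(t))$ has a single element, which must be $u(t)$.

In case (C), we have $\rho u\in L^\infty(\R_+;L^1)$ and Remark \ref{r:Weak} applies.\qed

\subsection{Proof of Theorem \ref{t:Main}}

Assumptions (A) and \eqref{eq:Zhikov} are satisfied, so Theorem \ref{t:General} provides a renormalized solution for which \eqref{eq:Energy} holds. Since $\nu$ is bounded below, (T2) gives $u\in L^p(\R_+;W^{1,p}_0)$.

Assume now that $\rho_0^+$ or $\rho_0^-$ belongs to $L^q$, with $q$ as in the statement. This includes the case $\rho_0\geq0$. The norms $\|\rho(t)\|_{L^1}$ and $\|\rho(t)^\pm\|_{L^q}$ do not depend on time. Proposition \ref{p:Flux}, applied at almost every time, yields
\[
\int_0^T\!\!\int_K|\rho||u|\leq C(K,\rho_0)\int_0^T\big(\|Du\|_{L^p}^p+\|Du\|_{L^p}\big)\dd t<+\infty
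\]
for every $T$ and every compact $K\subset\Omega$. By Remark \ref{r:Weak}, the solution is weak.\qed

\subsection{Proof of Theorem \ref{t:Generic}}

We use a Baire category argument to rule out oscillations in time. For $\rho_0\in\mc X$ and integers $T,N\geq1$, let $\omega_{T,N}(\rho_0)$ be the supremum of
\[
\int_0^T\|v(t+\tau)-v(t)\|_{L^1}\dd t
\]
over $0<\tau<1/N$ and over all approximate solutions $v$ of order at least $N$ whose datum is at a distance less than $1/N$ from $\rho_0$ in $\mc X$. Let $\omega_T=\inf_N\omega_{T,N}$. If $\tilde\rho_0$ is within $1/2N$ of $\rho_0$, then $\omega_{T,2N}(\tilde\rho_0)\leq\omega_{T,N}(\rho_0)$. The sets $\{\omega_T<\epsilon\}$ are therefore open, and $\mc X_0=\bigcap_T\{\omega_T=0\}$ is a $G_\delta$ set.

\medskip
\textbf{STEP 1: $\mc X_0$ is dense.} Any $\rho_0\in\mc X$ is the limit of $\max(|\rho_0|,1/k)\sgn\rho_0$. So it suffices to show that $\rho_0\in\mc X_0$ when $|\rho_0|$ is bounded away from zero.

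Consider approximate solutions $v_n$ whose orders tend to infinity and whose data $\rho_0^n$ tend to $\rho_0$ in $\mc X$. The bounds of Proposition \ref{p:Approx} are uniform in $n$. The truncated initial viscosities converge to $\nu(\rho_0)$ in $L^1$. Their powers of exponent $-\frac1{p-1}$ are equi-integrable, being at most $C(1+|\rho_0^n|^{-\sigma})$. Together with $\rho_0^n\to\rho_0$ in $L^1$, this is all that was needed to pass to the limit in Sections \ref{s:Approx}, \ref{s:Strong} and \ref{s:End}. Along a subsequence we thus obtain a limit $(\rho,u)$, and $\mc S(\rho(t))=\{u(t)\}$ for a.e.\ $t$ because $\rho_0$ satisfies \eqref{eq:Zhikov}.

Fix a bounded time interval. By \eqref{eq:Delta} and dominated convergence, the integral of $\|v_n-u\|_{L^1}$ over $\{\Theta_n\leq M\}$ tends to zero. The set $\{\Theta_n>M\}$ has measure $O(1/M)$ and $(v_n-u)$ is bounded in $L^p(L^1)$, so the integral over that set is $O(M^{-1/p'})$. Hence $v_n\to u$ in $L^1_{\rm loc}(\R_+;L^1)$. Every sequence of the above type therefore has a strongly convergent subsequence, which forces $\omega_T(\rho_0)=0$ for all $T$.

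\medskip
\textbf{STEP 2: data in $\mc X_0$.} Let $\rho_0\in\mc X_0$ and let $(v_n)$ be the sequence used for Theorem \ref{t:General}. Its time translations are equicontinuous in $L^1(]0,T[\times\T^d)$ because $\omega_T(\rho_0)=0$. Its space translations are equicontinuous by (T2), and it is bounded in $L^p(0,T;L^1)$. By the Kolmogorov-Riesz theorem, $v_n\to u$ strongly in $L^1(]0,T[\times\T^d)$.

After an extraction, for a.e.\ $t$ we have $v_n(t)\to u(t)$ in $L^1$ and, by Fatou's lemma, $\liminf_n\Theta_n(t)<+\infty$. Proposition \ref{p:Compactness} then gives $u(t)\in\mc S(\rho(t))$. In case (C) we conclude with Remark \ref{r:Weak}.\qed

\section{Appendix: Tools from PDEs and Analysis}

\subsection{Multipliers and Sobolev Spaces}

\noindent\textbf{(T1) Fourier multipliers} \cite{Grafakos,Stein}. Let $T$ be a multiplier on $\T^d$ whose symbol is smooth and homogeneous on $\R^d\setminus\{0\}$, with any value at the origin. If the degree is negative, $T$ is the convolution with an $L^1$ function, and is thus compact on $L^1(\T^d)$. If the degree is zero, $T$ is bounded on $L^r$ for $1<r<+\infty$, and $|\{|Tf|>\lambda\}|\leq C\lambda^{-1}\|f\|_{L^1}$. By mollification, the last inequality holds whenever $f$ and the distribution $Tf$ are both in $L^1$.

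\medskip
\noindent\textbf{(T2) Korn and Sobolev inequalities.} If $v\in\mc B$, then $\Delta v=2\D(Dv)$. Hence $v=\mc K(Dv)+\fint_{\T^d}v$, where $\mc K=2\Delta^{-1}\D$ has degree $-1$. The average is zero on the torus. For a container it is controlled by $\|\mc K(Dv)\|_{L^1}$, because $v$ vanishes on a fixed set of positive measure. So (T1) gives $\|v\|_{L^1}\lesssim\|Dv\|_{L^1}$, and $\|v\|_{W^{1,r}}\lesssim\|Dv\|_{L^r}$ for $1<r<+\infty$. Moreover
\[
\|v\|_{L^{q'}}\lesssim\|Dv\|_{L^\beta}\qquad\text{if }1\leq\beta<+\infty,\quad q>1,\quad\frac1\beta+\frac1q-\frac1d\leq1 .
\]
For $\beta>1$ this is Sobolev's embedding. For $\beta=1$ it follows, with a partition of unity, from Strauss' inequality \cite{Strauss}: $\|w\|_{L^{d/(d-1)}}\lesssim\|Dw\|_{L^1}$ for compactly supported fields $w$ on $\R^d$.

\medskip
\noindent\textbf{(T3) Pressure} (theorems of de Rham and Ne\v{c}as, see \cite{AG}). If $\Sigma\in L^r(\Omega)$ with $1<r<+\infty$, and $\int\Sigma:\nabla\phi=0$ for all $\phi\in\mc V$, then $\D\Sigma=\nabla\pi$ in $\Omega$ for some $\pi\in L^r(\Omega)$.

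\medskip
\noindent\textbf{(T4) Lipschitz truncation} (due to Acerbi and Fusco, see \cite{DMS}). Let $w\in W^{1,1}(\T^d)$ vanish outside $\Omega$, and let $m$ be the Hardy-Littlewood maximal function of $|\nabla w|$. For each $\lambda>0$ there is a Lipschitz field $w_\lambda$, vanishing outside $\Omega$, such that $\|\nabla w_\lambda\|_{L^\infty}\leq C(\Omega)\lambda$ and $w_\lambda=w$ a.e.\ on $\{m\leq\lambda\}$.

\subsection{Convergence Lemmas}

The underlying measure is the Lebesgue measure on a set of finite measure.

\medskip
\noindent\textbf{(T5) Weak convergence in $L^1$.} A bounded sequence of $L^1$ is weakly relatively compact if and only if it is equi-integrable (Dunford-Pettis). With Egorov's theorem, this has the following consequence. If $h_n\rightharpoonup h$ in $L^1$, and if $(b_n)$ is bounded in $L^\infty$ and converges to $b$ in measure, then $\int h_nb_n\to\int hb$.

\medskip
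\noindent\textbf{(T6) Subsequence splitting} \cite[Section 5.2]{AK}. If $(h_n)$ is bounded in $L^1(E)$, there are a subsequence and sets $E_n\subset E$ with $|E\setminus E_n|\to0$ such that $(\one_{E_n}h_n)$ is equi-integrable.

\medskip
\noindent\textbf{(T7) Strict monotonicity.} If $(A(\xi_n)-A(\xi)):(\xi_n-\xi)\to0$ in measure, then $\xi_n\to\xi$ in measure. Indeed, this product is at least $c_p(|\xi_n|+|\xi|)^{p-2}|\xi_n-\xi|^2$.

\medskip
\noindent\textbf{(T8) Composition.} If measure preserving maps $Y_n$ of $\T^d$ converge in measure to $Y$, then $Y$ preserves the measure, and $f\circ Y_n\to f\circ Y$ in $L^1$ for every $f\in L^1$. For continuous $f$ this convergence follows from dominated convergence, and gives $\int f\circ Y=\int f$. The general case follows by density, since the compositions are isometries of $L^1$.

\end{document}
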